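\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
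\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Almost-stationary states and response theory for\\ slowly varying gapped quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a space-time adiabatic theorem for interacting lattice fermions whose Hamiltonian depends on parameters that change slowly in space and time, but by arbitrarily large amounts. A spectral gap is assumed only for the Hamiltonians with frozen parameters. Neither translation invariance, nor frustration-freeness, nor stability of the gap is needed.

We construct almost-stationary states that the dynamics follows to all orders, for times of any polynomial length and uniformly in the volume. Their local expectation values are given by ordinary perturbation theory around the locally frozen Hamiltonian. This extends Teufel's theorem from small perturbations and scalar potentials to general slow modulations, among them electromagnetic fields for which only the field strengths are small. A counterexample shows that a purely local gap assumption would not suffice.

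\medskip
\noindent\textbf{Keywords.} Adiabatic theorem, space-adiabatic perturbation theory, response theory, almost-stationary state, spectral flow.

\medskip
\noindent\textbf{Mathematics Subject Classification.} 81Q15; 81Q20; 81V70.
\end{abstract}

\section{Introduction}

A basic principle in the theory of insulators says that a slowly modulated material behaves near each point like the unmodulated material with the local values of its parameters. It is applied to strain, to textures of an order parameter and to weak magnetic fields. For non-interacting particles it is justified by space-adiabatic perturbation theory \cite{PST}, see also \cite{CPT}. In this work we prove it for interacting lattice systems at zero temperature.

Bachmann, De Roeck and Fraas \cite{BDF} obtained the first adiabatic theorem with volume-independent errors, for Hamiltonians that remain gapped. Teufel \cite{T} showed that one may add a small quasi-local operator and a slowly varying scalar potential, even if these close the gap. The system then follows a \emph{non-equilibrium almost-stationary state} (NEASS), and response theory holds to all orders. This result has been extended to infinite systems with a bulk gap \cite{HT2,BTW2} and to stationary states that are gapped in a part of the lattice \cite{HeW}. Stretched-exponential bounds are known for small static perturbations \cite{YL} and for analytic gapped paths \cite{BMY}.

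These works start from a given stationary state on the whole lattice and dress it with an automorphism close to the identity. If the parameters take very different values in distant regions, no such state is given. The same difficulty occurs for a weak uniform magnetic field. By St\v{r}eda's formula \cite{St} such a field changes the density of a Chern insulator, which no particle-number conserving quasi-local dressing can do. The lack of results on magnetic response for interacting systems was noted in \cite[Section~2.3]{HT1}. Weakly interacting magnetic models in which the gap persists have since been studied in \cite{MMMTW}.

We consider Hamiltonians of the form $\sum_x G_x(\lambda(x,t))$. Here $\sum_xG_x(\lambda)$ has a gapped ground state for every \emph{constant} $\lambda$, and the field $\lambda(x,t)$ has derivatives of order $\eps$ but is otherwise arbitrary. One may add a small quasi-local perturbation and an electromagnetic field of strength $\eps$. Nothing is assumed about the spectrum of the resulting Hamiltonian. We show that the adiabatic theorem and response theory hold to all orders, up to times $\eps^{-N}$ for every $N$.

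Let us describe the idea. On a ball of radius $\eps^{-c}$ with small $c$, the modulation has small norm, so perturbation theory tells us what the state should be there. The problem is to join these local states into one state, without losing a constant factor in accuracy at every junction. We do this by parallel transport along the gapped family. One component of $\lambda$ is raised uniformly in space, and each site stops when it has reached its target value. The boundary of the stopped region then moves much faster than the Lieb--Robinson velocity of the transport. Hence every site sees a uniform change of this component until shortly before it stops. To repeat the procedure for the next component, we need the new states to be almost parallel in the remaining parameters. This follows because the curvature of the transport is a sum of local terms with almost vanishing variance. There is one sweep for each component, and each sweep loses only a power of $\eps$.

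The parallel transport is the quasi-adiabatic evolution of \cite{HaW,BMNS}, in the infinite-volume form of \cite{MO,BTW1}. The decomposition of its curvature into local terms that preserve the state is in the spirit of Kapustin and Sopenko \cite{KS}. Position-dependent transport was used in \cite{Sh} to construct textures in solvable models, and sequential adiabatic preparation appears in \cite{CHS}. For the time dependence we use a many-body version of the iterative scheme of \cite{JP}.

Section~\ref{sec:frame} describes the setting. Section~\ref{sec:neass} contains the result for static Hamiltonians and Section~\ref{sec:resp} the one on response. Both follow from the adiabatic theorem of Section~\ref{sec:adi}, where we also show that a purely local gap is not sufficient. The proofs are given in Section~\ref{sec:proofs}. Two appendices contain locality estimates and a choice of gauge.

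\section{The mathematical framework}\label{sec:frame}

\subsection{The lattice and the observables}

Let $\Lambda$ be $\Z^d$, or a product of $d$ finite intervals and discrete circles. We write $|x-y|$ for the maximum distance, $B_r(y)$ for closed balls, and $\jb{r}=1+|r|$. Each site carries finitely many fermionic modes, with number operator $n_x$. Let $\cA$ be the particle-number conserving part of the CAR algebra over $\Lambda$, and $\cA_X$ its part supported in $X$. Number conservation is used only for the electromagnetic potentials. In their absence $\cA$ may also be the even algebra or the algebra of a spin system.

Let $\Ex_X:\cA\to\cA_X$ be the trace-preserving conditional expectation \cite{AM}. As in \cite{BTW1}, set
\[
\|O\|_{\nu,y}:=\|O\|+\sup_{r\ge0}\jb{r}^\nu\|O-\Ex_{B_r(y)}O\|\,,
\]
and let $\cA_\infty$ be the algebra on which all these norms are finite.

\subsection{Sums of local terms and gapped ground states}

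Let $\cB$ be the Fr\'echet space of families $J=(J_x)_{x\in\Lambda}$ of self-adjoint elements of $\cA_\infty$ such that $\|J\|_\nu:=\sup_x\|J_x\|_{\nu,x}<\infty$ for all $\nu$. Maps on $\cA_\infty$ act on such families term by term. We put
\[
\cL_JO:=\I\sum_x[J_x,O]\,.
\]
A continuous curve $K(s)$ in $\cB$ generates a flow of automorphisms with $\partial_s\alpha_{s_0,s}=\alpha_{s_0,s}\cL_{K(s)}$ and $\alpha_{s_0,s_0}=1$, see \cite{BD,NSY}.

A state $\omega$ is a \emph{ground state of $J$ with gap $g$} if
\begin{equation}\label{gap}
-\I\,\omega(O^*\cL_JO)\ge g\Var_\omega(O):=g\big(\omega(O^*O)-|\omega(O)|^2\big)\qquad\text{for all }O\in\cA_\infty\,.
\end{equation}
Equivalently, $\omega\circ\cL_J=0$, and the GNS Hamiltonian has the simple eigenvalue $0$ and otherwise spectrum in $[g,\infty)$. In infinite volume $J$ may have other ground states. If a self-adjoint $Z\in\cA_\infty$ with $\|Z\|<g/4$ is added to $J$, analytic perturbation theory in the GNS representation gives a ground state with gap larger than $g/2$, at norm distance at most $C\|Z\|$ from $\omega$. We call it the \emph{perturbed ground state}.

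Fix $g>0$ and a real even Schwartz function $w$ with $\int w=1$ whose Fourier transform is supported in $[-g/2,g/2]$. Let $\cW$ be the odd function with $\cW(u)=-\int_u^\infty w$ for $u>0$. Following \cite{HaW,BMNS}, define
\begin{equation}\label{filter}
\cP_J:=\int w(u)\,\E^{u\cL_J}\D u\,,\quad \cI_J:=\int\cW(u)\,\E^{u\cL_J}\D u\,,\quad\text{so that}\quad 1-\cP_J=\cL_J\cI_J=\cI_J\cL_J\,.
\end{equation}

All data below may depend on $\Lambda$ and on a small parameter $\eps>0$. Constants never depend on $\Lambda$, $\eps$, lattice sites or times. We write $J=\Or(\kappa)$ if $\|J\|_\nu\le C_\nu\kappa$ for all $\nu$, and we call $J$ \emph{bounded} if $J=\Or(1)$. All statements are for $\eps$ below a threshold that depends only on the constants in the assumptions and on the orders considered.

\subsection{Slowly varying Hamiltonians}

For $\chi:\Lambda\to\R$ let $V_\chi:=(\chi(x)n_x)_x$, and let $\g_\chi$ be the automorphism given by conjugation with $\exp(\I\sum_x\chi(x)n_x)$. It preserves all the above norms and is trivial for constant $\chi$.

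A vector potential $A$ on $\Z^d$ assigns a real number $A_j(x)$ to the edge from $x$ to $x+e_j$, and its negative to the reversed edge. With $\nabla_j$ the forward difference, its magnetic field is $\mathsf B_{jk}=\nabla_jA_k-\nabla_kA_j$. Let $\chi^A_x(x')$ be the sum of $A$ along the shortest path from $x$ to $x'$ that adjusts the coordinates in order. Minimal coupling is defined by $J^A_x:=\g_{\chi_x^A}J_x$. It gives the Peierls phases for hopping terms and satisfies $J^{A+\nabla\chi}=\g_\chi J^A$.

\bigskip
\noindent\textbf{(A1) Assumptions on the frozen Hamiltonians.}\\
\emph{The map $G:\R^m\to\cB$ is smooth, and $G$ and each of its derivatives are uniformly bounded. Every $G(\lambda)$ has a ground state $\omega_\lambda$ with gap $g$, and $\lambda\mapsto\omega_\lambda(O)$ is differentiable for every $O\in\cA_\infty$.}

\bigskip
\noindent\textbf{(A2) Assumptions on the modulation.}\\
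\emph{The field $\lambda(x,t)\in\R^m$, the potentials $A(x,t)$ and $v(x,t)$, and $W(t)\in\cB$ are smooth in $t\in\R$. For all $k,\nu\ge0$,
\[
|\nabla\lambda|+|\mathsf B|\le C\eps\,,\qquad
|\partial_t^k\dot\lambda|+|\partial_t^k\dot A|+|\partial_t^k\nabla v|+\|\partial_t^kW\|_\nu\le C_{k,\nu}\,\eps^{k+1}\,.
\]
If $\Lambda$ is finite, then $A=0$.}

\bigskip
There is no bound on $\lambda$, $A$ or $v$ themselves. For $f:\Lambda\to\R^m$ write $G[f]_x:=G_x(f(x))$. The Hamiltonian is
\begin{equation}\label{ham}
H(t):=F(t)+V_{v(t)}\,,\qquad F(t):=\big(G[\lambda(\cdot,t)]+W(t)\big)^{A(t)}\,.
\end{equation}
Its flow is $\tau_{t_0,t}:=\tau^0_{t_0,t}\g_{\chi(t)}$, where $\chi(t)=\int_{t_0}^tv$ and $\tau^0$ is generated by $\g_{\chi(t)}F(t)\in\cB$. States evolve by $\rho_t=\rho_{t_0}\circ\tau_{t_0,t}$.

The Hamiltonian frozen at $(y,t)$ and its ground state are
\[
G^{y,t}:=\g_{\chi_y^{A(t)}}G(\lambda(y,t))\,,\qquad \omega^{y,t}:=\omega_{\lambda(y,t)}\circ\g_{-\chi_y^{A(t)}}\,.
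\]
The deviation of $H(t)$ from it is
\begin{equation}\label{dev}
\Delta_x:=F_x(t)-G^{y,t}_x+\big(v(x,t)-v(y,t)\big)n_x\,.
\end{equation}
The phase $\chi^A_y(x')-\chi^A_y(x)-\chi^A_x(x')$ is the flux through a loop, so it is bounded by $C\eps\jb{x-y}^2\jb{x-x'}^2$. Lemma~\ref{lem:basic}(d) therefore gives
\begin{equation}\label{growth}
\|\Delta_x\|_{\nu,x}\le C_\nu\,\eps\jb{x-y}^2\,.
\end{equation}

\section{Almost-stationary states}\label{sec:neass}

We first define the coefficients of perturbation theory around $G^{y,t}$. Let $\Delta$ be any family of self-adjoint terms satisfying \eqref{growth}, and let $\Delta^r$ consist of its terms with $x\in B_r(y)$. Let $\phi_{r,s}$ be the perturbed ground state of $G^{y,t}+s\Delta^r$ for small $s$, and put
\begin{equation}\label{sigma}
\sigma_j[\Delta](O):=\lim_{r\to\infty}\tfrac1{j!}\,\partial_s^j\phi_{r,s}(O)\big|_{s=0}\,.
\end{equation}
These are the Rayleigh--Schr\"odinger coefficients. We show in Section~\ref{sec:exp} that the limits exist and that $|\sigma_j[\Delta](O)|\le C\eps^j\|O\|_{\nu,y}$ for some $\nu=\nu(j)$. One has $\sigma_0=\omega^{y,t}$, and the first order is Kubo's formula,
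\[
\sigma_1[\Delta](O)=-\I\sum_x\omega^{y,t}\big([\Delta_x,\cI_{G^{y,t}}O]\big)\,.
\]

\begin{theorem}[\bf NEASS for static modulations]\label{thm:neass}
Assume (A1) and (A2) with time-independent data. For every $n\in\N$ there are constants $C,\nu$ and a state $\Pi_n$ on $\cA$ such that, for all $y\in\Lambda$, $O\in\cA_\infty$ and $t\in\R$,
\begin{align*}
|\Pi_n(\tau_{0,t}O)-\Pi_n(O)|&\le C\eps^n\jb{t}\,\|O\|_{1,y}\,,\\
\Big|\Pi_n(O)-\sum_{j<n}\sigma_j[\Delta](O)\Big|&\le C\eps^n\|O\|_{\nu,y}\,.
\end{align*}
Here $\Delta$ is the deviation \eqref{dev} from the Hamiltonian frozen at $y$.
\end{theorem}

This is a special case of Theorem~\ref{thm:adi} and Proposition~\ref{prop:exp}.

\begin{remark}
\begin{enumerate}
\item For constant $\lambda$ and $A=0$ the Hamiltonians \eqref{ham} are of the type treated in \cite{T,BTW2}. In general, one state $\Pi_n$ has to match the expansions around different ground states at different points.
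\item Let a family satisfying the analogue of (A1) be parametrised by a compact manifold, and let $u$ be a map from $\R^{d+1}$ into it with bounded derivatives. Then the texture $u(\eps x,\eps t)$ on $\Z^d$ is covered, whatever its winding. Indeed, replace $G$ by $G\circ u$ and take $\lambda(x,t)=(\eps x,\eps t)$.
\item A uniform magnetic field of strength $\eps$ on all of $\Z^d$ is allowed. More generally, in the gauge $v=0$ the conditions on $A$ involve only the magnetic field and the electric field $-\dot A$.
\end{enumerate}
\end{remark}

\section{Response theory}\label{sec:resp}

The next result says that the perturbative expansion describes the state which the system reaches when the modulation is switched on. The switching may take much longer than $1/\eps$, as it must if the final modulation is large.

\begin{theorem}[\bf Response to slow modulations]\label{thm:resp}
Assume (A1) and (A2). For $t\le0$ let $\lambda\equiv\lambda_0$, let $W$, $A$ and $v$ vanish, and let $\rho_t=\omega_{\lambda_0}$. Suppose that the data do not depend on time for $t\ge T\ge0$. Then for all $k,N\in\N$ there are $C,\nu$ such that
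\[
\Big|\rho_t(O)-\sum_{j=0}^k\sigma_j[\Delta](O)\Big|\le C\eps^{k+1}\|O\|_{\nu,y}
\]
for all $y\in\Lambda$, $O\in\cA_\infty$ and $T<t\le\eps^{-N}$. The coefficients depend only on the final data.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:adi} with $t_0=-1$ and $n=k+1+N$, and then Proposition~\ref{prop:exp}. The terms with $k<j<n$ are of order $\eps^{k+1}$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item It suffices that the final data satisfy (A2) with $\eps$ and the switching process satisfies it with $\eps^c$ for some $0<c<1$. To see this, apply the theorem with $\eps^c$ to a higher order and drop the additional terms. So the range of switching rates of \cite{T} is included.
\item Let $\ell$ be any positive integer power of $1/\eps$. A magnetic field of strength $\eps$ that is uniform on a cube of side $\ell$ has a potential $A_0$ with $|A_0|\le C\eps\ell$ and $|\mathsf B|\le C\eps$ everywhere. For a smooth switch function $\vartheta$, the process $A(t)=\vartheta(t/\ell)A_0$ satisfies (A2).
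\end{enumerate}
\end{remark}

\section{The adiabatic theorem for slowly varying Hamiltonians}\label{sec:adi}

We now allow general time dependence. The following is our main result.

\begin{theorem}[\bf Space-time adiabatic theorem]\label{thm:adi}
Assume (A1) and (A2). For every $n\in\N$ there are a constant $C$ and states $\Pi_n(t)$ on $\cA$ such that the solution with $\rho_{t_0}=\Pi_n(t_0)$ satisfies
\begin{equation}\label{main}
|\rho_t(O)-\Pi_n(t)(O)|\le C\eps^n\jb{t-t_0}\,\|O\|_{1,y}
\end{equation}
for all $t,t_0\in\R$, $y\in\Lambda$ and $O\in\cA_\infty$. If $\lambda\equiv\lambda_0$ and $W,A,v$ vanish near $t_0$, then \eqref{main} also holds for the solution with $\rho_{t_0}=\omega_{\lambda_0}$.

The state $\Pi_n(t)$ depends on $\lambda,W,A,v$ only through an arbitrarily small neighbourhood of $t$. It is constant on open intervals on which they are constant.
\end{theorem}

The time dependence enters the expansion of $\Pi_n(t)$ through the super-adiabatic Hamiltonians
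\begin{equation}\label{iter}
F^{(0)}:=F\,,\qquad F^{(j+1)}:=F-\cI_{F^{(j)}}\,\partial^v_tF^{(j)}\,,\qquad\text{where }\ \partial_t^v:=\partial_t+\cL_{V_v}\,.
\end{equation}
We will see that $F^{(j+1)}-F^{(j)}=\Or(\eps^{j+1})$. In particular, $F^{(n)}-G^{y,t}$ satisfies \eqref{growth}.

\begin{proposition}[\bf Local expansion of the NEASS]\label{prop:exp}
In the setting of Theorem~\ref{thm:adi} there are $C,\nu$ such that, for all $y$, $t$ and $O\in\cA_\infty$,
\[
\Big|\Pi_n(t)(O)-\sum_{j<n}\sigma_j[\Delta](O)\Big|\le C\eps^n\|O\|_{\nu,y}\qquad\text{with}\quad\Delta=F^{(n)}(t)-G^{y,t}\,.
\]
If the data are time-independent near $t$, the same holds with $\Delta$ given by \eqref{dev}.
\end{proposition}

\begin{remark}
The states $\Pi_n(t)$ are in general finite mixtures, and we do not know whether they can always be chosen pure. In finite volume, \eqref{gap} requires a ground state that is non-degenerate in its sector. The almost degenerate finite-volume ground states admitted in \cite{T} are not treated here.
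\end{remark}

Our assumptions provide a gapped Hamiltonian for each point, and these Hamiltonians are slowly deformed into each other on the \emph{whole} lattice. One might hope that it is enough for $H(t)$ to agree on each large ball with some gapped Hamiltonian, with ground states that match on overlaps. This is false. The example is the fusion of Majorana zero modes discussed in \cite{A}.

\begin{proposition}[\bf A local gap is not sufficient]\label{prop:counter}
Let $\cA$ be the even algebra over $\Z$ with one mode per site, and let $r=1/\eps$. There are nearest-neighbour Hamiltonians $H(t)$ and $H^y(t)$, $y\in\Z$, on an interval $[0,T]$ with $T\le C\eps^{-2}$, whose $k$th time derivatives are $\Or(\eps^k)$, with the following properties.
\begin{enumerate}
\item $H^y_x(t)=H_x(t)$ for $x\in B_r(y)$, and $H^y(t)$ has a ground state $\omega^y_t$ with gap $2$ that is smooth in $t$.
\item The states $\omega^y_t$ and $\omega^{y'}_t$ coincide on $B_r(y)\cap B_r(y')$.
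\item Exactly one state $\rho_0$ coincides with $\omega^y_0$ on $B_r(y)$ for every $y$. There is $O\in\cA_{\{0,1\}}$ of norm one with $\rho_T(O)=0$ and $\omega^0_T(O)=1$.
\end{enumerate}
\end{proposition}

\section{Proofs}\label{sec:proofs}

From now on ``gapped'' means that the gap is larger than $g/2$. We set
\[
\delta:=\eps^{1/2}\,,\qquad R:=\eps^{-1/(4d+8)}\,,\qquad\text{so that}\quad\delta R^{d+2}=\eps^{1/4}\,.
\]
For a linear map $\Xi$ from $\cA_\infty$ to $\mathbb C$ or $\cA$ we write $\Xi=\Or_y(\eps^b)$ if $\|\Xi O\|\le C\eps^b\|O\|_{\nu,y}$ for some constants $C,\nu$. Two notions of smallness to all orders have to be kept apart.
\begin{itemize}
\item $\Xi=\Or_y(\eps^\infty)$ means $\Xi=\Or_y(\eps^b)$ for every $b$, where $\nu$ may depend on $b$. This holds for the difference of two states that agree up to $\Or(\eps^\infty)$ on $\cA_{B_R(y)}$.
\item A functional is \emph{negligible} if it is $\Or_y(\eps^b)$ for all $y$ and $b$ with the fixed index $\nu=2d+2$. By Lemma~\ref{lem:flow}(b), it remains negligible when composed with a flow that has a bounded generator and runs for a time polynomial in $1/\eps$.
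\end{itemize}

\subsection{Parallel transport and its curvature}

Let $J\in\cB$ depend smoothly on finitely many parameters. For a parameter $p$ and a family of functionals $\Psi$ put
\[
K^p:=\cI_J\partial_pJ\,,\qquad \cD_p\Psi:=\partial_p\Psi-\Psi\circ\cL_{K^p}\,.
\]
\emph{Parallel transport} of a state is composition with the flow of $K^p$. It gives the unique solution of $\cD_p\Psi=0$ with the given initial state.

Let $1_u$ be the signed indicator function with $\int1_u(u')\,h(u')\,\D u'=\int_0^uh$. The function
\[
M(u,u'):=\cW(u)1_u(u')+\cW(u')1_{u'}(u)+\cW(u)\cW(u')
\]
decays faster than any power. For $Y,Y'\in\cB$ define $\Theta_J(Y,Y')\in\cB$ by
\[
\Theta_J(Y,Y')_x:=\sum_{x'}\iint M(u,u')\,\I\big[\E^{u'\cL_J}Y'_{x'},\E^{u\cL_J}Y_x\big]\,\D u\,\D u'\,.
\]
Then
\begin{equation}\label{curv}
(\cD_s\cD_p-\cD_p\cD_s)\Psi=\Psi\circ\big(\cL_{\partial_pK^s}-\cL_{\partial_sK^p}+[\cL_{K^p},\cL_{K^s}]\big)=\Psi\circ\cL_{\Theta_J(\partial_sJ,\partial_pJ)}\,.
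\end{equation}
Indeed, the terms with $\partial_s\partial_pJ$ cancel. By Duhamel's formula \eqref{duhamel}, the three remaining terms give the three summands of $M$.

\begin{lemma}\label{lem:par}
Let $\omega$ be a gapped ground state of $J$.
\begin{enumerate}
\item For $O=O^*\in\cA_\infty$, the element $\cP_JO$ has mean $\omega(O)$ and variance zero.
\item If $J$ is smooth in $p$ on an open interval and $\omega$ is a differentiable family of gapped ground states, then $\partial_p\omega=-\omega\circ\cL_{\partial_pJ}\cI_J$ and $\cD_p\omega=0$.
\item Every term $\Theta_J(Y,Y')_x$ has variance zero.
\end{enumerate}
\end{lemma}

Part (b) is the automorphic equivalence of \cite{MO,BTW1}. We include a short proof.

\begin{proof}
(a) By the choice of $w$, the GNS vector $\Omega$ satisfies $(\cP_JO)\Omega=\omega(O)\Omega$.

(b) Fix $p$ and let $Z=\cP_JO-\omega(O)$. The elements $|Z|\pm Z$ are positive, and they lie in $\cA_\infty$ by Lemma~\ref{lem:basic}(c). By (a), their expectations vanish at $p$ and thus have a minimum there. Hence $(\partial_p\omega)(Z)=0$. Using \eqref{filter} and differentiating $\omega\circ\cL_J=0$, we find
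\[
(\partial_p\omega)(O)=(\partial_p\omega)(\cL_J\cI_JO)=-\omega(\cL_{\partial_pJ}\cI_JO)=\omega(\cL_{K^p}O)\,.
\]
The last step uses that $\omega$ is invariant and $\cW$ is odd.

(c) Self-adjoint elements of variance zero form a closed real subspace. So we may assume that $Y$ and $Y'$ each have one non-zero term. Let $Z$ be the corresponding term of $\Theta_J(Y,Y')$. By (b), the perturbed ground states of $J+sY+pY'$ are parallel in $s$ and $p$. Therefore \eqref{curv} gives $\omega([Z,O])=0$ for all $O\in\cA_\infty$. Take $O=\cL_JZ$ and use $\omega(\cL_J(Z^2))=0$ to get $\omega(Z\cL_JZ)=0$. Now apply \eqref{gap}.
\end{proof}

\subsection{Joining the local ground states}

A \emph{profile} is a pair $(f,Y)$, where $f:\Lambda\to\R^m$ has $\delta$-Lipschitz components and $Y=\Or(\delta)$. Its Hamiltonian is $J=G[f]+Y$. Its \emph{local model} at $y$ is
\[
J^y_x:=J_x\quad\text{for }x\in B_R(y)\,,\qquad J^y_x:=G_x(f(y))\quad\text{otherwise}\,.
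\]
It differs from $G(f(y))$ by an operator of norm at most $C\delta R^{d+1}\le C\eps^{1/4}$. Let $\phi^y$ be the perturbed ground state.

By Lemma~\ref{lem:par}(b), $\phi^y$ arises from $\omega_0$ by parallel transport, first along $s\mapsto G(sf(y))$ and then along the segment from $G(f(y))$ to $J^y$. Hence $\phi^y$ is smooth along smooth families of profiles. By the same lemma it is then parallel with respect to $J^y$.

\begin{definition}[\bf Locally correct states]
A state $\Psi$ is \emph{correct at $y$} for a profile if $\Psi-\phi^y=\Or_y(\eps^\infty)$. It is \emph{locally correct} if this holds uniformly in $y$.
\end{definition}

For families of states, all such bounds are meant uniformly in the parameters. The next lemma turns local correctness into a statement about large regions.

\begin{lemma}\label{lem:negl}
Let $\Psi$ be locally correct for a profile with Hamiltonian $J$, and let $X,X'\in\cB$ be bounded. Then $\Psi\circ\cL_Z$ is negligible for $Z=\cP_JX$ and for $Z=\Theta_J(X,X')$.
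\end{lemma}

\begin{proof}
The family $Z$ is bounded. By Lemma~\ref{lem:loc}, replacing $J$ by $J^x$ changes $Z_x$ by $\Or(\eps^\infty)$. So $\Var_{\phi^x}(Z_x)=\Or(\eps^\infty)$ by Lemma~\ref{lem:par}. Correctness at $x$, applied to $Z_x$ and $Z_x^2$, gives $\Var_\Psi(Z_x)=\Or(\eps^\infty)$. We have the two bounds
\[
|\Psi([Z_x,O])|\le2\Var_\Psi(Z_x)^{1/2}\|O\|\,,\qquad |\Psi([Z_x,O])|\le C\jb{x-y}^{-2d-2}\|O\|_{2d+2,y}\,.
\]
Take their geometric mean and sum over $x$.
\end{proof}

\begin{lemma}\label{lem:short}
Consider a smooth path of profiles, parametrised by $s\in[0,1]$, with $\partial_sf$ and $\partial_sY$ bounded. If a state is correct at $y$ for $s=0$, then its parallel transport is correct at $y$ for all $s$.
\end{lemma}

\begin{proof}
Let $\alpha$ and $\alpha^y$ be the flows of parallel transport for $J$ and $J^y$. Then
\[
\Psi_s-\phi^y_s=(\Psi_0-\phi^y_0)\circ\alpha_{0,s}+\phi_0^y\circ(\alpha_{0,s}-\alpha^y_{0,s})\,.
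\]
The first term is $\Or_y(\eps^\infty)$ by Lemma~\ref{lem:flow}(b). The two generators are bounded, and by Lemma~\ref{lem:loc} their terms differ by $\Or(\eps^\infty)$ on $B_{R/2}(y)$. Another application of Lemma~\ref{lem:loc} bounds the second term.
\end{proof}

The following is the central step.

\begin{proposition}[\bf Gluing]\label{prop:glue}
Let $(f(t),Y(t))$ be a smooth family of profiles with $\dot f$ and $\dot Y$ bounded. Suppose that $|f(x,t)-f(x',t)|$ is bounded by a fixed power of $1/\eps$. Then there is a smooth family of locally correct states $\Psi_t$ for which $\cD_t\Psi$ is negligible. The state $\Psi_t$ depends only on the profile at time $t$. It equals $\omega_{\lambda_0}$ if $f(t)\equiv\lambda_0$ and $Y(t)=0$.
\end{proposition}

\begin{proof}
We suppress $t$. Fix a site $x_0$ and write $f(x)=f(x_0)+\delta\xi(x)$. The components $\xi_k$ are $1$-Lipschitz, and $|\xi_k|\le S-1$ for a fixed power $S$ of $1/\eps$. For $0\le k\le m$ and $z_{k+1},\dots,z_m\in[-S,S]$ put
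\[
f^k(x):=f(x_0)+\delta\,\big(\xi_1(x),\dots,\xi_k(x),z_{k+1},\dots,z_m\big)\,.
\]
By induction on $k$ we construct smooth families $\Psi^k$ that are locally correct for $(f^k,0)$, and for which $\cD_p\Psi^k$ is negligible for every $p\in\{z_{k+1},\dots,z_m,t\}$. For $k=0$ take $\Psi^0=\omega_{f^0}$ and use Lemma~\ref{lem:par}(b).

\medskip\noindent\emph{The sweep.}
For the step from $k-1$ to $k$, write $s=z_k$, $\tilde\Psi_s=\Psi^{k-1}$ and $\tilde J(s)=G[f^{k-1}]$. Let $\theta$ be smooth and non-decreasing, with $\theta(u)+\theta(-u)=1$ and $\theta=1$ on $[1,\infty)$. Define $f_s$ by replacing the entry $s$ in $f^{k-1}(x)$ with
\[
-S+\int_{-S}^s\theta(\xi_k(x)-u)\,\D u\,.
\]
This expression is $1$-Lipschitz in $x$. It equals $s$ for $s\le\xi_k(x)-1$, and it equals $\xi_k(x)$ for $s\ge\xi_k(x)+1$. With $J(s):=G[f_s]$ we thus have $J(-S)=\tilde J(-S)$ and $f_S=f^k$.

Let $K(s)$ and $\tilde K(s)$ generate parallel transport in $s$ for $J$ and $\tilde J$. Both are $\Or(\delta)$. Let $\alpha$ be the flow of $K$, and define
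\[
\Psi_s:=\tilde\Psi_{-S}\circ\alpha_{-S,s}\,,\qquad\Psi^k:=\Psi_S\,.
\]
We claim that $\Psi_s$ is locally correct for $(f_s,0)$ for every $s\in[-S,S]$. This is clear for $s=-S$. Fix $y$ and put $s_\pm=\xi_k(y)\pm5R$.

\medskip\noindent\emph{Before the front: $s\le s_-$.}
The local models of $J(s)$ and $\tilde J(s)$ at $y$ coincide. So it suffices to show that $\tilde\Psi_s(O)-\Psi_s(O)=\Or(\eps^\infty)$ for $O\in\cA_{B_R(y)}$ with $\|O\|\le1$. Differentiating $\tilde\Psi_u(\alpha_{u,s}O)$ in $u$ gives
\begin{equation}\label{front}
\tilde\Psi_s(O)-\Psi_s(O)=\int_{-S}^s\Big((\cD_u\tilde\Psi_u)(\alpha_{u,s}O)+\tilde\Psi_u\big(\cL_{\tilde K(u)-K(u)}\alpha_{u,s}O\big)\Big)\D u\,.
\end{equation}
The first summand is $\Or(\eps^\infty)$, because $\cD_u\tilde\Psi_u$ is negligible.

For the second summand let $T=s-u$ and $O_u=\Ex_{B_{2R+T}(y)}\alpha_{u,s}O$. Apply Lemma~\ref{lem:flow}(a) with $\kappa=\delta$, $r=R$, $D=R+T$ and $\ell=R^{1/2}$. Since $\delta\ell^{d+1}$ is small, the exponent there is at most $-R^{1/2}/2$, whatever the size of $T$. Hence $\|\alpha_{u,s}O-O_u\|=\Or(\eps^\infty)$. By Lemmas~\ref{lem:basic}(b) and \ref{lem:flow}(b) the same holds in $\|\cdot\|_{d+1,y}$. We may therefore replace $\alpha_{u,s}O$ by $O_u$.

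On $B_{4R+T}(y)$ we have $\xi_k\ge u+R$. There the terms of $J(u)$ and $\tilde J(u)$ agree, and so do their $u$-derivatives. By Lemma~\ref{lem:loc}, $\tilde K_x(u)-K_x(u)=\Or(\eps^\infty)$ for the polynomially many $x\in B_{3R+T}(y)$. Every other $x$ has distance at least $R$ from the support of $O_u$, and its commutator term decays faster than any power of that distance. So the second summand is $\Or(\eps^\infty)$ as well. The interval of integration has polynomial length, and \eqref{front} is $\Or(\eps^\infty)$.

\medskip\noindent\emph{At the front: $s_-\le s\le s_+$.}
The state is correct at $y$ for $s=\max(s_-,-S)$. Since $10R\delta\le1$, Lemma~\ref{lem:short} applies after rescaling the interval.

\medskip\noindent\emph{Behind the front: $s\ge s_+$.}
The local model at $y$ no longer changes, and $K_x(s)=0$ for $x\in B_{4R}(y)$. By Lemma~\ref{lem:loc}, $\partial_s\Psi_s=\Psi_s\circ\cL_{K(s)}=\Or_y(\eps^\infty)$. Integration over $s$ completes the proof of the claim.

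\medskip\noindent\emph{The remaining parameters.}
Let $p\in\{z_{k+1},\dots,z_m,t\}$. Since $\cD_s\Psi_s=0$, integrating \eqref{curv} yields
\begin{equation}\label{transv}
\cD_p\Psi_S=(\cD_p\tilde\Psi_{-S})\circ\alpha_{-S,S}+\int_{-S}^S\Psi_s\circ\cL_{\Theta_J(\partial_sJ,\partial_pJ)}\circ\alpha_{s,S}\,\D s\,.
\end{equation}
The first term is negligible by the induction hypothesis. The second is negligible by the claim and Lemma~\ref{lem:negl}, as $\partial_sJ$ and $\partial_pJ$ are bounded. This closes the induction.

Finally, let $\Psi_t$ be the parallel transport of $\Psi^m$ along $G[f]+sY$, $0\le s\le1$. Lemma~\ref{lem:short} gives local correctness along this path, and the analogue of \eqref{transv} shows that $\cD_t\Psi$ is negligible. If $f\equiv\lambda_0$ and $Y=0$, all fields in the construction are constant in space. Then $\Psi_t=\omega_{\lambda_0}$ by Lemma~\ref{lem:par}(b).
\end{proof}

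\subsection{Proof of the adiabatic theorem}

\begin{proof}[Proof of Theorem~\ref{thm:adi}]
\emph{Step 1: the iteration \eqref{iter}.}
Say that a curve $Y(t)$ has order $j$ if $\partial_t^kY=\Or(\eps^{j+k})$ for all $k\ge0$. By (A1), (A2) and Lemma~\ref{lem:basic}(d), $F$ has order $0$. The map $\partial_t^v$ raises the order by one, because $\cL_{V_v}Y_x=\cL_{V_{v-v(x)}}Y_x$.

Suppose that $J$ and $J'$ have order $0$, $J-J'$ has order $j$, and $Y$ has order $i$. By \eqref{duhamel}, $\cI_JY$ has order $i$ and $(\cI_J-\cI_{J'})Y$ has order $i+j$. Since
\[
F^{(j+1)}-F^{(j)}=-\cI_{F^{(j)}}\partial_t^v(F^{(j)}-F^{(j-1)})-(\cI_{F^{(j)}}-\cI_{F^{(j-1)}})\partial_t^vF^{(j-1)}\,,
\]
induction shows that $F^{(j+1)}-F^{(j)}$ has order $j+1$.

The gauge transformation $(A,v)\mapsto(A-\nabla\chi,v+\dot\chi)$ maps $\rho_t$ to $\rho_t\circ\g_\chi$. It maps each $F^{(j)}$ to $\g_{-\chi}F^{(j)}$, since $\partial_t^{v+\dot\chi}\g_{-\chi}=\g_{-\chi}\partial_t^v$.

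\medskip\noindent\emph{Step 2: tiles.}
Put $N=(6d+8)n$, $\varrho=\eps^{-N}$ and $L=\lceil\eps^{-N-n}\rceil$. We partition $\Lambda$ into random boxes, called tiles, by cutting each coordinate. A line or an interval is cut along a randomly shifted copy of $L\Z$. A circle with fewer than $4L$ sites is not cut. A longer circle is cut into arcs of between $L$ and $2L$ sites, which are rotated at random. Each edge is cut with probability at most $1/L$. So $B_\varrho(y)$ lies in a single tile with probability at least $1-2d\eps^n$.

For each tile $Q$ there is a $1$-Lipschitz map $\Lambda\to\Lambda$ that is the identity on $Q$ and whose image has diameter at most $4L$. On $\Z^d$ we take the $2L$-periodic folding by reflections onto a translate of $\{0,\dots,L\}^d$ containing $Q$. Pull back $\lambda$, $A$ and $v$ by this map, and keep $W$. The new data satisfy (A2) and agree with the old data on $Q$. Denote the associated objects by $F^Q$, $H^Q$ and $\tau^Q$, and put $J:=(F^Q)^{(N)}$.

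\medskip\noindent\emph{Step 3: an approximate solution for $H^Q$.}
If a vector potential is present, pass to the gauge of Lemma~\ref{lem:gauge} and denote the new vector potential by $a$. Also replace $G$ by the family
\[
\hat G(\lambda,q):=\g_{q\cdot x}G(\lambda)\,,\qquad(\lambda,q)\in\R^{m+d}\,.
\]
It satisfies (A1) with ground states $\omega_\lambda\circ\g_{-q\cdot x}$, because the gauge function may be replaced by $q\cdot(x-x')$ in the term with index $x'$. We have
\[
|\chi^a_x(x')-a(x)\cdot(x'-x)|\le C\eps\log L\;|x-x'|^2\,.
\]
Therefore $J=\hat G[f]+Y$, with $f=(\lambda,a)$ and $Y=\Or(\eps\log L)$. Without a vector potential, simply $J=G[\lambda]+\Or(\eps)$.

In both cases we have a family of profiles whose oscillation is at most $CL$. The derivative $\dot f$ is bounded. So is $\dot J=\partial_t^vJ-\cL_{V_v}J$, and hence $\dot Y$. Let $\Psi^Q_t$ be the states of Proposition~\ref{prop:glue}.

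After subtracting a function of $t$ from $v$, we have $V:=V_v=\Or(L)$. Step 1 gives
\[
H^Q=J+\cI_J\dot J+\cI_J\cL_VJ+V+\Or(\eps^{N+1})\,.
\]
Write $X\simeq X'$ if $\cL_X=\cL_{X'}$. The derivation of $\E^{u\cL_J}X$ is $\E^{u\cL_J}\cL_X\E^{-u\cL_J}$. Hence $\cI_J$ respects $\simeq$, and $J\simeq\cP_JJ$. Moreover $\cL_VJ\simeq-\cL_JV$, so that $\cI_J\cL_VJ+V\simeq\cP_JV$ by \eqref{filter}. Thus
\[
H^Q\simeq\cI_J\dot J+\cP_J(J+V)+\Or(\eps^{N+1})\,.
\]
Proposition~\ref{prop:glue} and Lemma~\ref{lem:negl}, the latter with $X=(J+V)/L$, now imply
\begin{equation}\label{defect}
|\dot\Psi^Q_t(O)-\Psi^Q_t(\cL_{H^Q(t)}O)|\le C\eps^N\|O\|_{2d+2,y}\qquad\text{for all }y\,.
\end{equation}
This estimate is gauge invariant. We transform $\Psi^Q$ and $J$ back to the original gauge.

\medskip\noindent\emph{Step 4: the NEASS.}
For each partition, form the product over its tiles of the restrictions of $\Psi^Q_t$ to $\cA_Q$. This product exists because the restrictions extend to even states \cite{AM}. Let $\Pi_n(t)$ be the average of these products. It depends on the data in the way claimed.

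For $|t-t_0|>\eps^{-n}$ the bound \eqref{main} is trivial, so let $|t-t_0|\le\eps^{-n}$. At the cost of an error $2\eps^n\|O\|_{1,y}$ we may assume that $O$ is supported in the ball of radius $\eps^{-n}$ about $y$. Normalise $\|O\|=1$. By Lemma~\ref{lem:flow}(b), for $u$ between $t_0$ and $t$,
\[
\|\tau_{u,t}O\|_{\nu,y}+\|\tau^Q_{u,t}O\|_{\nu,y}\le C\eps^{-3n\nu}\,.
\]
Suppose that $B_\varrho(y)\subset Q$. Integrating \eqref{defect} gives
\[
|\Psi^Q_t(O)-\Psi^Q_{t_0}(\tau^Q_{t_0,t}O)|\le C\eps^{N-n-3n(2d+2)}=C\eps^n\,.
\]
In the interaction picture, the terms of the generators of $\tau$ and $\tau^Q$ differ by $\Or(\varrho^{-\infty})$ on $B_{\varrho/2}(y)$. Lemma~\ref{lem:loc} with $q=1$ and \eqref{duhamel} give
\[
\|(\tau_{t_0,t}-\tau^Q_{t_0,t})O\|\le C\varrho^{-1}\eps^{-n-3n(d+2)}\le C\eps^n\,.
\]
Also $\|(1-\Ex_Q)\tau_{t_0,t}O\|\le C\varrho^{-1}\eps^{-3n}\le C\eps^n$. On $\cA_Q$ the product state equals $\Psi^Q$, so this partition contributes an error of at most $C\eps^n$. The other partitions have total probability at most $2d\eps^n$. This proves \eqref{main}.

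If $\lambda\equiv\lambda_0$ and $W,A,v$ vanish near $t_0$, then $\Psi^Q_{t_0}=\omega_{\lambda_0}$ for every $Q$. The same estimates then apply to the initial state $\omega_{\lambda_0}$.
\end{proof}

\subsection{Proof of the local expansion}\label{sec:exp}

We need a uniqueness statement for local ground states.

\begin{lemma}\label{lem:unique}
Let $\phi,\phi'$ be gapped ground states of bounded $J,J'$. Suppose that $\phi-\phi'$ and $\cL_J-\cL_{J'}$ are $\Or_y(\eps^c)$ for some $c>0$, and that $\phi\circ\cL_{J'}=\Or_y(\eps^n)$. Then $\phi-\phi'=\Or_y(\eps^n)$.
\end{lemma}

\begin{proof}
For $O=O^*$ let $Z=\cP_JO-\phi(O)$ and $Z'=\cP_{J'}O-\phi'(O)$. By \eqref{filter},
\[
\phi(O)-\phi'(O)=\phi(Z')+\phi(\cL_{J'}\cI_{J'}O)\,,
\]
and the last term is $\Or_y(\eps^n)$. Lemma~\ref{lem:par}(a) gives $\phi(|Z|)=\phi'(|Z'|)=0$. Therefore
\[
|\phi(Z')|\le\phi(|Z'|)+\phi'(|Z|)=(\phi-\phi')(|Z'|-|Z|)\,.
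\]
By \eqref{duhamel}, the map $O\mapsto Z-Z'$ is $\Or_y(\eps^c)$. By Lemma~\ref{lem:basic}(b) and (c), for every $\nu$ there is then a $\nu'$ with
\[
\big\||Z'|-|Z|\big\|_{\nu,y}\le C\eps^{c/4}\|O\|_{\nu',y}\,.
\]
So $\phi-\phi'=\Or_y(\eps^b)$ implies $\phi-\phi'=\Or_y(\eps^{\min(n,b+c/4)})$. Finitely many repetitions prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
We start with the coefficients \eqref{sigma}. Lemma~\ref{lem:par}(b) gives $\partial_s^j\phi_{r,s}=\phi_{r,s}\circ\cK_j$, where
\[
\cK_0=1\,,\qquad\cK_{j+1}=\partial_s\cK_j-\cL_{\Delta^r}\,\cI_{G^{y,t}+s\Delta^r}\,\cK_j\,.
\]
By \eqref{duhamel}, $\cK_j$ is a finite sum of integrals with rapidly decaying weights. Each integrand is a product of flows of $G^{y,t}+s\Delta^r$ and exactly $j$ factors $\cL_{\Delta^r}$. The generator of these flows is bounded if $s=0$, and also if $r=R$ and $s\in[0,1]$.

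By \eqref{growth} and Lemma~\ref{lem:basic}(d), each factor $\cL_{\Delta^r}$ contributes a factor $\eps$, and $\cL_{\Delta-\Delta^r}$ contributes any power of $1/r$. In each case only the index $\nu$ increases. This proves that $\sigma_j[\Delta]$ exists and is $\Or_y(\eps^j)$. Let $\phi':=\phi_{R,1}$ be the perturbed ground state of $J':=G^{y,t}+\Delta^R$. Taylor's theorem gives
\[
\phi'-\sum_{j<n}\sigma_j[\Delta]=\Or_y(\eps^n)\,.
\]

By the definition of $\Pi_n$, it remains to show that $\Psi^Q_t-\phi'=\Or_y(\eps^n)$ for tiles $Q\supset B_\varrho(y)$. Let $J^y$ and $\phi^y$ be the local model of $J=(F^Q)^{(N)}$ and its ground state, both transformed to the original gauge. Then $\Psi^Q_t-\phi^y=\Or_y(\eps^\infty)$. We verify the hypotheses of Lemma~\ref{lem:unique} for $\phi^y$ and $\phi'$, with $c=1/4$.

The state $\phi'$ is $C\eps^{1/4}$-close in norm to $\omega^{y,t}$. The state $\phi^y$ is equally close to $\omega_{\lambda(y,t)}\circ\g_{-\psi}$, where $\psi(x)=\chi(x)+a(y)\cdot x$ with $\chi$ from Lemma~\ref{lem:gauge}. On $B_R(y)$ the function $\psi-\chi^A_y$ is constant up to $C\delta R^2$. Hence $\phi^y-\phi'=\Or_y(\eps^{1/4})$. On $B_R(y)$ the terms of $J^y$ and $J'$ differ by at most $C\eps R$, so also $\cL_{J^y}-\cL_{J'}=\Or_y(\eps^{1/4})$.

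For the last hypothesis, let first $\Delta=F^{(n)}-G^{y,t}$. By Lemma~\ref{lem:loc} and induction on $j$, the terms of $(F^Q)^{(j)}-F^{(j)}$ and of its time derivatives are $\Or(\eps^\infty)$ on the ball of radius $2^{-j-1}\varrho$ about $y$. Since $F^{(N)}-F^{(n)}=\Or(\eps^{n+1})$, we obtain $\cL_{J^y}-\cL_{J'}=\Or_y(\eps^n)$. As $\phi^y\circ\cL_{J^y}=0$, it follows that $\phi^y\circ\cL_{J'}=\Or_y(\eps^n)$.

Now let the data be time-independent near $t$, and let $\Delta$ be given by \eqref{dev}. Then $\dot\Psi^Q_t=0$ and $\cL_{H^Q}-\cL_{J'}=\Or_y(\eps^\infty)$. So \eqref{defect} again gives $\phi^y\circ\cL_{J'}=\Or_y(\eps^n)$.
\end{proof}

\subsection{The counterexample}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Let $\gamma_{2x},\gamma_{2x+1}$ be the Majorana operators at site $x$. Put $b_j=\I\gamma_j\gamma_{j+1}$ and
\[
H_x=-c_{2x}b_{2x}-c_{2x+1}b_{2x+1}\,,\qquad\text{with }c_j=c_{2-j}\text{ at all times}\,.
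\]
Initially $c_j=1$ for even $j$ and $c_j=0$ for odd $j$. Let $\ell=\lceil3/\eps\rceil$. We perform the following moves smoothly, each in time $1/\eps$ and together with its mirror image.

First lower $c_{-2\ell}$ to zero. Then, successively for $j=-2\ell+1,-2\ell+3,\dots,-1$, rotate $(c_j,c_{j+1})$ along the unit circle from $(0,1)$ to $(1,0)$. This moves the uncoupled mode $c_{j+1}\gamma_j+c_j\gamma_{j+2}$ from $\gamma_j$ to $\gamma_{j+2}$. Finally raise $c_1$ to one.

We use three comparison Hamiltonians. In $H^{\rm L}$ only the moves with $j\le0$ are performed, and $H^{\rm R}$ is its mirror image. The Hamiltonian $H^{\rm C}$ has the couplings of $H$ for $-2\ell<j<2\ell+2$. Outside this range it has $c_j=1$ for odd $j$ and $c_j=0$ for even $j$. These three agree with $H$ on the regions $\{x<0\}$, $\{x>1\}$ and $\{-\ell<x\le\ell\}$, respectively. Every $B_r(y)$ lies in one of these regions, and we choose $H^y$ accordingly.

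At each time, a comparison Hamiltonian groups an orthonormal basis of Majorana modes into pairs with terms $-\I\gamma\gamma'$. One exceptional pair has a coupling in $[0,1]$ instead of $1$. Let $\omega^y_t$ be the quasi-free state in which $\I\gamma\gamma'=1$ for all pairs, with the exceptional pair ordered from left to right. An even excitation flips at least two pairs, so the gap is at least $2$. This proves (a).

On the overlap of two regions the two states have the same covariance, since in each of them at most one mode of the exceptional pair meets the overlap. This proves (b).

The condition in (c) says that $\rho_0(b_{2x})=1$ for all $x$, which determines $\rho_0$. This state is invariant under the sign change of all $\gamma_j$ with $j\le1$. So is $H(t)$ before the last move. Hence $\rho_t(b_1)=0$ until then. During the last move $c_0=c_2=0$, so $b_1$ is conserved. Thus $\rho_T(b_1)=0$, whereas $\omega^0_T(b_1)=1$.
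\end{proof}

\appendix
\section{Locality estimates}

The estimates of this appendix are of a standard type, compare \cite{NSY,BTW1}. We use that $\|O-\Ex_XO\|\le2\|O-O'\|$ for every $O'\in\cA_X$.

\begin{lemma}\label{lem:basic}
Let $O,O'\in\cA_\infty$ and $\nu,\mu,q\ge0$.
\begin{enumerate}
\item $\|[O',O]\|_{\nu,y}\le C\jb{x-y}^{-\mu}\|O'\|_{\nu+\mu,x}\|O\|_{\nu+\mu,y}$.
\item $\|O\|_{\nu,y}^2\le C\|O\|\,\|O\|_{2\nu,y}$.
\item If $O,O'$ are self-adjoint, then $\||O|-|O'|\|^2\le(\|O\|+\|O'\|)\|O-O'\|$ and $\||O|\|_{\nu,y}\le C\|O\|_{2\nu,y}$.
\item For any family $(Y_x)$ in $\cA_\infty$ and $\nu'=\nu+q+d+1$,
\[
\|\cL_YO\|_{\nu,y}\le C\sup_x\big(\jb{x-y}^{-q}\|Y_x\|_{\nu',x}\big)\,\|O\|_{\nu',y}\,.
\]
For $Y=V_\chi$ the right side also bounds $\|(\g_\chi-1)O\|_{\nu,y}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Truncating $O$ and $O'$ to disjoint balls gives the factor $\jb{x-y}^{-\nu-\mu}$ for the norm of the commutator. This covers the radii $r\le2|x-y|$ in the definition of $\|\cdot\|_{\nu,y}$. For larger $r$, truncate both operators at radius $r/2$.

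Part (b) follows from the definition. The first bound in (c) follows from the inequality $\|X^{1/2}-X'^{1/2}\|\le\|X-X'\|^{1/2}$ for positive operators. The second follows from the first with $O'=\Ex_{B_r(y)}O$.

For (d), sum (a) with $\mu=q+d+1$ over $x$, and use $\g_\chi-1=\int_0^1\g_{s\chi}\cL_{V_\chi}\D s$.
\end{proof}

The flows $\alpha,\alpha'$ of two generators $K,K'$ satisfy Duhamel's formula,
\begin{equation}\label{duhamel}
\alpha_{s,s'}-\alpha'_{s,s'}=\int_s^{s'}\alpha_{s,u}\,\cL_{K(u)-K'(u)}\,\alpha'_{u,s'}\,\D u\,.
\end{equation}

\begin{lemma}\label{lem:flow}
Let $K(s)=\Or(\kappa)$ be continuous, $\alpha=\alpha_{s,s'}$ and $T=|s-s'|$.
\begin{enumerate}
\item There is $c=c(d)$ such that, for $O\in\cA_{B_r(y)}$, $D\ge0$, $\ell\ge1$ and every $\mu$,
\[
\|(1-\Ex_{B_{r+D}(y)})\alpha O\|\le C_\mu(r+\ell+\kappa T)^c\big(\E^{C\kappa T\ell^d-D/(2\ell)}+\ell^{-\mu}\big)\|O\|\,.
\]
\item $\|\alpha O\|_{\nu,y}\le C_\nu\jb{\kappa T}^{2\nu}\|O\|_{\nu,y}$ for $O\in\cA_\infty$.
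\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $K'_x=\Ex_{B_\ell(x)}K_x$, with flow $\alpha'$. Each term of $K'$ overlaps at most $C\ell^d$ others. A chain of overlapping terms that starts at $B_r(y)$ and leaves $B_{r+D}(y)$ has at least $D/(2\ell)$ members. The Lieb--Robinson iteration \cite{LR,NSY} therefore gives
\[
\|(1-\Ex_{B_{r+D}(y)})\alpha'O\|\le C\jb{r}^d\|O\|\sum_{j\ge D/(2\ell)}\frac{(C\kappa T\ell^d)^j}{j!}\le C\jb{r}^d\|O\|\,\E^{C'\kappa T\ell^d-D/(2\ell)}\,.
\]
In particular, $\|\alpha'O\|_{d+1,y}\le C(r+\ell+\kappa T)^{c-1}\|O\|$ for some $c=c(d)$. Moreover, $\|K-K'\|_{d+1}\le C_\mu\kappa\ell^{-\mu}$. Now use \eqref{duhamel} and Lemma~\ref{lem:basic}(d).

(b) Consider the tail of $\alpha O$ outside $B_k(y)$. For $k\le C\jb{\kappa T}^2$, bound it by $2\|O\|$. For larger $k$, truncate $O$ at radius $k/2$ and apply (a) with $r=D=k/2$ and $\ell=k^{1/(2d+2)}$. The exponent is then at most $-k/(8\ell)$, so the tail is at most $Ck^{-\nu}\|O\|_{\nu,y}$.
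\end{proof}

By these lemmas, \eqref{duhamel} holds in the topology of $\cA_\infty$. Iterating it shows that flows depend smoothly on parameters of their generators, with derivatives that grow polynomially in $T$. Hence $\cP_JY$, $\cI_JY$ and $\Theta_J(Y,Y')$ are smooth along smooth families in $\cB$, and they are bounded if their arguments are.

\begin{lemma}\label{lem:loc}
Let $J,J'$ be bounded and $r\ge1$. Suppose that $\|J_x-J'_x\|\le C_\mu r^{-\mu}$ for all $\mu$ and all $x\in B_r(y)$. Then, for all $\nu$ and $q$,
\[
\|\cL_{J-J'}O\|_{\nu,y}\le Cr^{-q}\|O\|_{\nu+q+d+1,y}\,.
\]
The same bound holds for $\cP_J-\cP_{J'}$ and $\cI_J-\cI_{J'}$. With an additional power of $\jb{T}$, it holds for the difference of the flows over a time $T$, also for time-dependent $J,J'$. For bounded $Y,Y'$ one has $\|\Theta_J(Y,Y')_y-\Theta_{J'}(Y,Y')_y\|\le C_qr^{-q}$.
\end{lemma}

\begin{proof}
The first bound follows from Lemma~\ref{lem:basic}(b) and (d). Inserting it into \eqref{duhamel} and using Lemma~\ref{lem:flow}(b) gives the statement for flows. The rest follows by integration against $w$, $\cW$ and $M$, where for $\Theta_J$ we write the summed integrand as $M(u,u')\,\E^{u'\cL_J}\cL_{Y'}\E^{(u-u')\cL_J}Y_y$.
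\end{proof}

\section{A slowly varying gauge}

\begin{lemma}\label{lem:gauge}
Let $A$ and $v$ be $2L$-periodic on $\Z^d$, with $L\ge2$, and let them satisfy (A2). There is a periodic function $\chi(t)$, depending linearly on $A(t)$, such that $a=A-\nabla\chi$ obeys
\[
|\nabla a|+|\dot a|+|\nabla(v+\dot\chi)|\le C\eps\log L\,.
\]
\end{lemma}

\begin{proof}
We use the Coulomb gauge. Let $\mathsf D=\sum_k\nabla_k^*\nabla_k$ act on periodic functions, and define $\mathsf D^{-1}$ to be zero on constants. Put $\chi=\mathsf D^{-1}\sum_k\nabla_k^*A_k$ and $\mathsf R_{ik}=\nabla_i\mathsf D^{-1}\nabla_k^*$. Then
\[
\nabla_ia_j=\sum_k\mathsf R_{ik}\mathsf B_{kj}\,,\qquad\nabla_i\dot\chi=\sum_k\mathsf R_{ik}\dot A_k\,.
\]
So it suffices to bound $\mathsf R_{ik}=\int_0^\infty\nabla_i\nabla_k^*\E^{-u\mathsf D}\D u$ by $C\log L$ as an operator on $\ell^\infty$.

The gradient of the lattice heat kernel has $\ell^1$-norm at most $C\jb{u}^{-1/2}$. Hence the integrand is at most $C\jb{u}^{-1}$, which we use for $u\le L^3$. For $u\ge L^3$, the gap $cL^{-2}$ of $\mathsf D$ on $\ell^2$ bounds the integrand by $CL^{d/2}\E^{-cu/L^2}$. This part of the integral is bounded uniformly in $L$.
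\end{proof}

\begin{thebibliography}{99}\small
\bibitem{A} J.~Alicea, Y.~Oreg, G.~Refael, F.~von Oppen, M.~P.~A.~Fisher: Non-Abelian statistics and topological quantum information processing in 1D wire networks. Nat.\ Phys.\ 7 (2011).
\bibitem{AM} H.~Araki, H.~Moriya: Equilibrium statistical mechanics of fermion lattice systems. Rev.\ Math.\ Phys.\ 15 (2003).
\bibitem{BDF} S.~Bachmann, W.~De Roeck, M.~Fraas: The adiabatic theorem and linear response theory for extended quantum systems. Commun.\ Math.\ Phys.\ 361 (2018).
\bibitem{BMY} S.~Bachmann, M.~Maier, A.~Young: Stretched-exponentially sharp local counterdiabatic driving. arXiv:2612.35653.
\bibitem{BMNS} S.~Bachmann, S.~Michalakis, B.~Nachtergaele, R.~Sims: Automorphic equivalence within gapped phases of quantum lattice systems. Commun.\ Math.\ Phys.\ 309 (2012).
\bibitem{BTW1} L.~Becker, S.~Teufel, M.~Wesle: Automorphic equivalence within gapped phases of infinitely extended fermion systems. arXiv:2507.13321.
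\bibitem{BTW2} L.~Becker, S.~Teufel, M.~Wesle: The generalized adiabatic theorem for extended lattice systems. arXiv:2510.20914.
\bibitem{BD} J.-B.~Bru, W.~de Siqueira Pedra: \emph{Lieb--Robinson Bounds for Multi-Commutators and Applications to Response Theory}. Springer, 2017.
\bibitem{CHS} X.~Chen, M.~Hermele, D.~T.~Stephen: Sequential adiabatic generation of chiral topological states. arXiv:2402.03433.
\bibitem{CPT} H.~Cornean, G.~Peluso, M.~H.~Thorn: Almost invariant subspaces in the topologically non-trivial setting: a pedestrian approach. arXiv:2610.16393.
\bibitem{HaW} M.~B.~Hastings, X.-G.~Wen: Quasiadiabatic continuation of quantum states. Phys.\ Rev.\ B 72, 045141 (2005).
\bibitem{HT1} J.~Henheik, S.~Teufel: Justifying Kubo's formula for gapped systems at zero temperature: a brief review and some new results. arXiv:2002.08669.
\bibitem{HT2} J.~Henheik, S.~Teufel: Adiabatic theorem in the thermodynamic limit: systems with a gap in the bulk. arXiv:2012.15239.
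\bibitem{HeW} J.~Henheik, T.~Wessel: Response theory for locally gapped systems. arXiv:2410.10809.
\bibitem{JP} A.~Joye, C.-E.~Pfister: Superadiabatic evolution and adiabatic transition probability between two nondegenerate levels isolated in the spectrum. J.\ Math.\ Phys.\ 34 (1993).
\bibitem{KS} A.~Kapustin, N.~Sopenko: Local Noether theorem for quantum lattice systems and topological invariants of gapped states. J.\ Math.\ Phys.\ 63, 091903 (2022).
\bibitem{LR} E.~H.~Lieb, D.~W.~Robinson: The finite group velocity of quantum spin systems. Commun.\ Math.\ Phys.\ 28 (1972).
\bibitem{MMMTW} G.~Marcelli, T.~Miyao, D.~Monaco, S.~Teufel, M.~Wesle: The colored Hofstadter butterfly as a many-body quantum Hall phase diagram. arXiv:2606.26256.
\bibitem{MO} A.~Moon, Y.~Ogata: Automorphic equivalence within gapped phases in the bulk. arXiv:1906.05479.
\bibitem{NSY} B.~Nachtergaele, R.~Sims, A.~Young: Lieb--Robinson bounds, the spectral flow, and stability of the spectral gap for lattice fermion systems. Contemp.\ Math.\ 717 (2018).
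\bibitem{PST} G.~Panati, H.~Spohn, S.~Teufel: Effective dynamics for Bloch electrons: Peierls substitution and beyond. Commun.\ Math.\ Phys.\ 242 (2003).
\bibitem{Sh} K.~Shiozaki: On adiabatic cycles of quantum spin systems. arXiv:2110.10665.
\bibitem{St} P.~St\v{r}eda: Theory of quantised Hall conductivity in two dimensions. J.\ Phys.\ C 15 (1982).
\bibitem{T} S.~Teufel: Non-equilibrium almost-stationary states and linear response for gapped quantum systems. Commun.\ Math.\ Phys.\ 373 (2020). arXiv:1708.03581.
\bibitem{YL} C.~Yin, A.~Lucas: Prethermalization and the local robustness of gapped systems. Phys.\ Rev.\ Lett.\ 131, 050402 (2023).
\end{thebibliography}

\end{document}
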